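\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Failure of eigenfunction expansions]{\bf Failure of eigenfunction expansions for space-time fractional diffusion with asymmetric jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When particle jumps are symmetric, space-time fractional diffusion equations on a bounded domain can be solved by separation of variables. This paper shows that the method can fail completely for asymmetric jumps. For a family of operator stable processes killed on leaving a triangle, we construct a nonzero solution whose eigenfunction expansion vanishes term by term. On the reflected triangle, the closed span of the generalized eigenfunctions has infinite codimension. This happens although the semigroup is irreducible, holomorphic and of trace class, and its eigenvalues grow at the rate predicted by Weyl's law.
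\end{abstract}

\keywords{Fractional diffusion; operator stable process; bounded domain; non-self-adjoint generator; completeness of eigenfunctions; superexponential decay}

\maketitle

\section{Introduction}

Chen, Meerschaert and Nane \cite{CMN} solved the equation $\partial_t^\beta u=\Delta^{\alpha/2}u$ on a bounded domain $D$, with zero exterior values and initial value $f$, in two ways:
\begin{equation}\label{e:CMN}
u(t,x)=\E_x[f(X^D_{E_t})]=\sum_{n=1}^\infty E_\beta(-\lambda_nt^\beta)\<f,\psi_n\>\psi_n(x).
\end{equation}
Here $X^D$ is a killed symmetric stable process with eigenfunctions $\psi_n$, $E_t$ is an inverse stable subordinator, and $E_\beta$ is the Mittag-Leffler function. They asked whether their results extend to the limits of random walks with strongly asymmetric jumps. These limits are the operator stable processes of \cite{RVbook}, whose generators need not be self-adjoint.

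The probabilistic formula in \eqref{e:CMN} does extend \cite{BLM,Chen}, and boundary regularity for non-symmetric stable operators is understood \cite{DRSV}. Less is known about the series. Spectral representations are available for asymmetric stable processes on the half-line \cite{KK} and on the punctured line \cite{Mucha}. On a bounded domain, the classical tool is the completeness theorem of Keldysh type, see \cite{Agmon} and \cite[Section XI.9]{DS}. If the singular values of the resolvent are $O(n^{-1/H})$ and the numerical range lies in a sector of opening less than $\pi/H$, then the generalized eigenfunctions are complete. This restricts the amount of asymmetry. One might hope that the restriction is an artifact of the proof, at least for a translation invariant Markov generator on a convex set.

Theorem \ref{t:main} shows that it cannot be dropped. We consider a strictly operator stable process in the plane, killed on leaving a triangle, and construct a continuous function $f\ne0$ for which $\E_x[f(X^D_t)]$ decays faster than every exponential. All spectral projections of $f$ are then zero. For every $\beta$, the analogue of the series \eqref{e:CMN} vanishes term by term, so no summation method recovers the solution. On the reflected triangle, the generalized eigenfunctions are incomplete. The parameters need no fine tuning: any index $\alpha\in(1,2)$ and any nonzero bias in the jumps will do, provided the second coordinate has heavy enough tails.

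Completeness can fail for degenerate reasons. If one coordinate of the process is a subordinator, there are no eigenvalues at all. The incomplete elliptic operators of Seeley \cite{Seeley} and of Agranovich and Markus \cite{AM} have variable coefficients and are not sectorial. Our generator is sectorial and translation invariant, the killed process is irreducible, and the eigenvalues obey two-sided bounds of Weyl order, as in \cite{CMN}. We know of no earlier example of incompleteness with these properties.

The proof solves the eigenvalue equation as a Volterra equation in the first coordinate, as one does for scale functions \cite{Bertoin}. The boundary condition becomes a difference equation along one side of the triangle. Biased jumps force its solutions to decay rapidly toward a corner, much as in the model of Hatano and Nelson \cite{HN}. Superposing these solutions with a weight $\exp(z^q)$ gives the required function, in the spirit of Tychonoff's example \cite{Tychonoff}. It is an analogue of the small solutions of delay equations \cite{Henry}.

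\section{Random walks and operator stable processes}

Fix $1<\alpha<2$, weights $0<\kappa_-<\kappa_+$ with $\kappa_-+\kappa_+=1$, and an integer $a\ge2$. Put $\nu(s)=s^{-1-\alpha}/\Gamma(-\alpha)$ for $s>0$. Let $R$ be a positive random variable with $\P(R>s)\sim\int_s^\infty\nu$. Consider the random walk in $\R^2$ whose steps are $(R-\E R,\mp R^a)$, where the sign is chosen independently with probability $\kappa_\pm$. After $[nt]$ steps, divide the two coordinates by $n^{1/\alpha}$ and $n^{a/\alpha}$. The limit as $n\to\infty$ is the L\'evy process $X$ with generator
\begin{equation}\label{e:gen}
\L u(x,y)=\sum_\pm\kappa_\pm\int_0^\infty\big[u(x+s,y\mp s^a)-u(x,y)-s\,\partial_xu(x,y)\big]\nu(s)\,ds,
\end{equation}
see \cite{RVbook}. The first coordinate is a spectrally positive stable process of index $\alpha$. The second is a stable process of index $\alpha/a$ with jumps of both signs.

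The process is strictly operator stable. When started at the origin, $\{X_{ct}\}$ has the law of $\{T_cX_t\}$, where $T_c={\rm diag}(c^{1/\alpha},c^{a/\alpha})$. Write $\E_0[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$. Since $\re\psi>0$ away from the origin, scaling gives
\begin{equation}\label{e:sector}
|\psi(\xi)|\asymp\re\psi(\xi)\asymp|\xi_1|^\alpha+|\xi_2|^{\alpha/a}.
\end{equation}
Hence $X_t-X_0$ has a continuous density $p_t\le Ct^{-H}$, where $H=(1+a)/\alpha$.

\begin{lemma}\label{l:support}
For $t,\eps>0$ and $e\in\R^2$, we have
$\P_0(\sup_{t'\le t}|X_{t'}-t'e|<\eps)>0$.
\end{lemma}

\begin{proof}
Split the jumps at $s=\delta$, and write $X_t=X'_t+X''_t-(c\delta^{1-\alpha}t,0)$. The small jump part $X'$ tends to zero in probability, uniformly on $[0,t]$, as $\delta\to0$. The part $X''$ is an independent compound Poisson process. Fix a small $s_1>0$. Let $X''$ make regularly spaced jumps with $s=s_1$, with the sign and rate that give mean vertical velocity $e_2$. Add regularly spaced jumps with $s=2\delta$, at the rate that makes the total mean horizontal velocity $e_1$. For small $\delta$ this rate is positive and $O(\delta^{-\alpha})$, so these jumps move the second coordinate by $O(\delta^{a-\alpha})$. The resulting path is within $O(s_1)+o(1)$ of the segment. This remains true after small changes of the jump times and sizes, which gives an event of positive probability.
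\end{proof}

In particular, $p_t$ is positive on a dense open set, and $X$ killed on leaving a convex open set is irreducible.

\section{Fractional calculus}

Choose an integer $q$ so large that $\vartheta=\pi/q$ satisfies $3\vartheta<\pi-\pi\alpha/2$ and
\begin{equation}\label{e:mu}
\mu:=\frac{\kappa_-}{\kappa_+}\sup_{\xi\in\R,\ |\arg\zeta|\le\vartheta}
\left|\frac{\zeta+(-i\xi)^\alpha}{\zeta+(i\xi)^\alpha}\right|^2<1 .
\end{equation}
This is possible because the supremum tends to $1$ as $\vartheta\to0$. Put $\Sigma=\{|\zeta|\ge1,\ |\arg\zeta|\le2\vartheta\}$. Then
\begin{equation}\label{e:ell}
|\zeta+p^\alpha|\asymp|\zeta|+|p|^\alpha\qquad\hbox{for }\zeta\in\Sigma,\ |\arg p|\le(\pi+\vartheta)/2 .
\end{equation}
Note that $q$ does not depend on $a$. From now on $a$ is \emph{large}, meaning that it exceeds finitely many bounds that depend only on $\alpha$ and $q$. Constants $c,C>0$ may depend on $\alpha,\kappa_\pm,a$ and the domain. We write $\wh\phi(\xi)=\int e^{-i\xi\eta}\phi(\eta)\,d\eta$ and $\<\xi\>=1+|\xi|$. For a diffeomorphism $\theta$, put $\theta_*h=(h/|\theta'|)\circ\theta^{-1}$.

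For a smooth function on an interval, define the Gevrey norms
\[
\|h\|_\rho=\sum_{k\ge0}\frac{\rho^k}{k!^2}\sup|h^{(k)}| .
\]
We call $h$ a Gevrey function if one of these is finite. They are algebra norms, and
\begin{align}
\|h^{(k)}\|_{\rho'}&\le k!^2\big(\sqrt\rho-\sqrt{\rho'}\big)^{-2k}\|h\|_\rho\qquad\hbox{for }\rho'<\rho,\label{e:G1}\\
\|h\circ\theta\|_\rho&\le\|h\|_{\rho'}\qquad\hbox{for }\rho'=\sum_{k\ge1}\frac{\rho^k}{k!^2}\sup|\theta^{(k)}|,\label{e:G2}\\
|\wh h(\xi)|&\le4|I|\,\|h\|_\rho\, e^{-\sqrt{\rho|\xi|}}\qquad\hbox{if $h$ is supported in }I.\label{e:G3}
\end{align}
These follow from the binomial theorem, Fa\`a di Bruno's formula, and integration by parts, respectively (cf.\ \cite[Appendix A]{MS}). All cutoff functions below take values in $[0,1]$ and are of Gevrey order $3/2$, so that all their norms $\|\cdot\|_\rho$ are finite.

Let $I^\gamma u(x,y)=\Gamma(\gamma)^{-1}\int_0^\infty s^{\gamma-1}u(x+s,y)\,ds$. Then $\L=\mathcal D^\alpha+B$, where $\mathcal D^\alpha$ is the fractional derivative in $x$ that inverts $I^\alpha$, and
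\[
B=-\partial_yB_0,\qquad B_0u(x,y)=\sum_\pm\kappa_\pm\int_0^\infty\!\!\int_0^{\pm s^a}u(x+s,y-w)\,dw\,\nu(s)\,ds .
\]
Thus $\L+z$ has the formal inverse
\begin{equation}\label{e:Q}
Q_z=\sum_{n\ge0}(-1)^nI^{\alpha(n+1)}(z+B)^n=\sum_{j,k\ge0}z^j\partial_y^kQ_{jk},
\end{equation}
where $Q_{jk}=(-1)^j\binom{j+k}{k}I^{\alpha(j+k+1)}B_0^k$. Put $\gamma_{jk}=\alpha+\alpha j+ak$. By homogeneity,
\begin{equation}\label{e:Qjk}
Q_{jk}u(x,y)=\int_0^\infty\sigma^{\gamma_{jk}-1}\int u(x+\sigma,y-\eta\sigma^a)\,m_{jk}(d\eta)\,d\sigma
\end{equation}
for a signed measure $m_{jk}$. It is supported in $[-1,1]$, because $\sum s_i^a\le(\sum s_i)^a$. For fixed $s$ the kernel of $B_0$ has total variation $s^a\nu(s)$. Therefore
\begin{equation}\label{e:mjk}
|m_{jk}|(\R)\le\frac{C^{j+k}}{\Gamma(\gamma_{jk})}\le\frac{C^{j+k+1}}{j!\,k!^a}.
\end{equation}
The section at $\sigma=1$ of the kernel of $Q_\zeta$ is
$m_\zeta=\sum_{j,k}\zeta^j\partial^km_{jk}$. It acts on Gevrey functions, it is entire in $\zeta$, and
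\begin{equation}\label{e:crudeF}
|e^{i\xi}\,\wh m_\zeta(\xi)|\le C\exp\big(C|\zeta|+C|\xi|^{1/a}\big)\qquad\hbox{for }\im\xi\ge0 .
\end{equation}
Near the right end of its support, $m_\zeta$ is a function.

\begin{lemma}\label{l:edge}
On Gevrey functions that vanish for $\eta\le3/4$, the functional $m_\zeta$ is given by the density
\[
m_\zeta(1-\tau)=\sum_{j,k\ge0}\phi_{jk}\,\zeta^j\,\tau_+^{2\alpha-1+\alpha j+k},\qquad\tau<1/4,
\]
where the $\phi_{jk}$ are real, $\phi_{00}\ne0$, and $|\phi_{jk}|\le C^{j+1}4^k/j!$.
\end{lemma}

\begin{proof}
In \eqref{e:Q}, split each factor $B$ according to whether $s\le1/2$ or $s>1/2$. At $\sigma=1$, at most one factor has $s>1/2$. The terms with no such factor are supported in $|\eta|\le2^{1-a}$. The other terms add up to the composition of $\partial_\zeta Q_\zeta$ with the kernel
$\nu(s)(\kappa_+\delta_{s^a}+\kappa_-\delta_{-s^a}-\delta_0){\bf 1}_{\{s>1/2\}}$.
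Only the first of these three point masses contributes to $\eta>3/4$. Hence
\[
m_\zeta(1-\tau)=\kappa_+\sum_{j,k}(j+1)\zeta^j(-\partial_\tau)^k\int\nu(1-\sigma)\,\sigma_+^{\gamma_{j+1,k}-1}\,\frac{d\sigma}{d\tau}\,m_{j+1,k}(d\eta),
\]
where $\sigma=\sigma(\tau,\eta)$ solves $\tau=1-(1-\sigma)^a-\eta\sigma^a$. The right side of this equation increases for $0\le\sigma\le1/2$. As a function of $w=a\sigma$, it tends to $1-e^{-w}$ as $a\to\infty$, uniformly for $|w|\le2$ and $|\eta|\le1$. So for large $a$, the function $\sigma/\tau$ is holomorphic and has no zeros in $|\tau|\le1/2$.

The integrand is therefore $\tau_+^{\gamma_{j+1,k}-1}$ times a holomorphic function bounded by $C^{j+k+1}$. Its $k$th derivative is $\tau_+^{2\alpha-1+\alpha j+(a-1)k}$ times a holomorphic function bounded by $C^{j+k+1}k!$ in $|\tau|\le1/4$. Now sum over $k$ using \eqref{e:mjk}, and apply Cauchy's estimates. Only $m_{10}=-\delta_0/\Gamma(2\alpha)$ contributes to $\phi_{00}$, so $\phi_{00}\ne0$.
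\end{proof}

The next lemma shows that, for large $\zeta$, the main contribution to $m_\zeta$ comes from a single long jump. Put $\Lambda=|\zeta|+|\xi|^\alpha$.

\begin{lemma}\label{l:fourier}
As $\zeta\to\infty$ in $\Sigma$,
\[
\int_{|\xi|\le|\zeta|^{a/4}}\Lambda^4\left|\wh m_\zeta(\xi)+\nu(1)\sum_\pm\frac{\kappa_\pm e^{\mp i\xi}}{(\zeta+(\mp ia\xi)^\alpha)^2}\right|^2d\xi\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $P(s)=\sum_\pm\kappa_\pm e^{\mp i\xi s^a}$. By \eqref{e:Q}, $\wh m_\zeta(\xi)$ is the value at $1$ of the function with Laplace transform
\[
\Big(\zeta+p^\alpha+\int_0^\infty e^{-ps}(P(s)-1)\nu(s)\,ds\Big)^{-1}.
\]
This value does not depend on $P(s)$ for $s>1$. Let $\chi$ be a cutoff equal to $0$ on $[0,s_0/2]$ and to $1$ on $[s_0,\infty)$, where $s_0<1$ is fixed below. Let $\chi_1$ be a cutoff equal to $\chi$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define the entire functions
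\[
\Psi(p)=\int_0^\infty\big[(1-\chi)e^{-ps}P-1+ps\big]\nu\,ds,\qquad
\Theta(p)=\int_0^\infty\chi_1e^{-ps}P\nu\,ds .
\]
For $\re p\ge0$ we have $|\Theta|\le C$ and $|\Psi-p^\alpha|\le C\<\xi\>^{\alpha/a}\le C|\zeta|^{1/2}$. By \eqref{e:ell}, Laplace inversion gives, for large $|\zeta|$,
\begin{equation}\label{e:three}
\begin{split}
\wh m_\zeta(\xi)&=\frac1{2\pi i}\int_{i\R}\frac{e^p\,dp}{\zeta+\Psi+\Theta}\\
&=\frac1{2\pi i}\int_{i\R}e^p\left[\frac1{\zeta+\Psi}-\frac{\Theta}{(\zeta+p^\alpha)^2}
+O\Big(\frac{\<\xi\>^{\alpha/a}|\Theta|}{(|\zeta|+|p|^\alpha)^3}\Big)\right]dp .
\end{split}
\end{equation}

For the first term, put $b=(\log|\zeta|)/(8s_0)$. In the strip $-b\le\re p\le0$,
\[
|\Psi'(p)|\le Ce^{bs_0}\big(|p|^{\alpha-1}+\<\xi\>^{\alpha/a}\big)\le C|\zeta|^{-3/8}(|\zeta|+|p|^\alpha).
\]
So $|\zeta+\Psi|\ge c(|\zeta|+|p|^\alpha)$ there, and we may move the contour to $\re p=-b$. The first term is thus $O(|\zeta|^{-1/(8s_0)})$. We fix $s_0$ so small that its contribution to the integral in the lemma tends to zero.

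Plancherel's theorem gives $\int_{i\R}|\Theta|^2|dp|\le C$. For imaginary $p$, integration by parts in $s$ gives, for every $n$,
\begin{equation}\label{e:nonstat}
|\Theta(p)|\le C_n(1+|p|+|\xi|)^{-n}\qquad\hbox{unless }c|\xi|\le|p|\le C|\xi| .
\end{equation}
Hence the third term in \eqref{e:three} is $O(\Lambda^{-3}\<\xi\>^{1/2+\alpha/a})$. For large $a$ we have $\alpha-\alpha/a>1$, so $\Lambda^{-1}\<\xi\>^{1/2+\alpha/a}\to0$ in $L^2(\R)$ by dominated convergence.

The second term equals
\[
-\frac1{2\pi}\sum_\pm\kappa_\pm\iint e^{i\tau(1-s)\mp i\xi s^a}\frac{\chi_1(s)\nu(s)}{(\zeta+(i\tau)^\alpha)^2}\,ds\,d\tau .
\]
For $|\xi|\ge1$ substitute $\tau=\xi w$. By \eqref{e:nonstat}, we may cut off $w$ to a compact subset of $\R\setminus\{0\}$. There the functions $\Lambda^2(\zeta+(i\xi w)^\alpha)^{-2}$ are bounded in $C^\infty$. The phase $w(1-s)\mp s^a$ has the single critical point $s=1$, $w=\mp a$, with Hessian determinant $-1$. Stationary phase \cite[Theorem 7.7.5]{Hormander} gives the main term in the lemma, with an error $O(\Lambda^{-2}\<\xi\>^{-1})$. This error bound is trivial for $|\xi|\le1$. For fixed $\xi$ the error is $o(|\zeta|^{-2})$, by Fourier inversion, since $\zeta^2(\zeta+(i\tau)^\alpha)^{-2}\to1$ boundedly. Dominated convergence finishes the proof.
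\end{proof}

Let $V_\zeta$ be the function on $[0,\infty)$ with Laplace transform $(\zeta+(ap)^\alpha)^{-2}$, extended by zero. This transform is $\zeta^{-2}+O(|p|^\alpha|\zeta|^{-3})$. Inverting it along the rays $\arg p=\pm(\pi+\vartheta)/2$ shows that
\begin{equation}\label{e:tail}
|V_\zeta^{(k)}(\tau)|\le C_k|\zeta|^{-3}\tau^{-1-\alpha}\qquad\hbox{for }\tau\ge1/2,\ \zeta\in\Sigma .
\end{equation}
Let $V^0_\zeta$ be $V_\zeta$ times a fixed cutoff that equals $1$ for $\tau\le1/2$ and $0$ for $\tau\ge1$. Define $R_\zeta$ by
\begin{equation}\label{e:R}
m_\zeta(\eta)=-\nu(1)\sum_\pm\kappa_\pm V^0_\zeta(1\mp\eta)+R_\zeta(\eta).
\end{equation}
On the Sobolev space $H^{-2\alpha}(\R)$ we use the norm $N_\zeta(\phi)=|\zeta|^2\|\Lambda^{-2}\wh\phi\|_2$. It dominates the norm of $H^{-4}$, uniformly for $|\zeta|\ge1$. Lemma \ref{l:fourier} says nothing about very high frequencies. We now remove them with a filter that respects the support of $R_\zeta$.

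\begin{lemma}\label{l:rem}
Let $M=\lceil|\zeta|^{a/60}\rceil$. Let $\phi\in C_c^\infty(-3,3)$ have $\|\phi\|_{1/M}<\infty$, and let $\wt\phi\in H^{-2\alpha}(\R)$ agree with $\phi$ on $(-\infty,1)$. As $\zeta\to\infty$ in $\Sigma$, uniformly in $\phi$ and $\wt\phi$,
\[
|\<R_\zeta,\phi\>|\le o(1)\,|\zeta|^{-2}N_\zeta(\wt\phi)+e^{-M}\|\phi\|_{1/M}.
\]
\end{lemma}

\begin{proof}
For $\re p\ge0$ put
\[
A_1=\Big(\frac p{p+M^4}\Big)^{M^2},\qquad A_2=e^{-\sqrt{p/M^7}},\qquad
A=\frac{(1-A_1)A_2}{1-(1-A_1)(1-A_2)} .
\]
We have $|1-A_1|\le2\wedge(M^6/|p|)$ and $|1-A_2|\le\sqrt{|p|/M^7}$. So the denominator is within $2M^{-1/2}$ of $1$, and
$|1-A|\le2|A_1|$, $|A|\le4|A_2|$.

Define $R'$ by $\wh{R'}(\xi)=A(-i\xi)\wh R_\zeta(\xi)$. The bound \eqref{e:crudeF} also holds for $R_\zeta$. By the Paley--Wiener theorem, $R'$ is a smooth function supported in $(-\infty,1]$. For $|\xi|\ge|\zeta|^{a/4}\ge M^{14}$ we have $|A(-i\xi)|\le4\exp(-|\xi|^{1/4}/2)$. Together with Lemma \ref{l:fourier}, \eqref{e:tail} and \eqref{e:crudeF}, this gives $\|\Lambda^2\wh{R'}\|_2\to0$. Hence
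\[
|\<R',\phi\>|=|\<R',\wt\phi\>|\le o(1)|\zeta|^{-2}N_\zeta(\wt\phi).
\]
It remains to bound $\int|1-A(-i\xi)|\,|\wh R_\zeta(\xi)|\,|\wh\phi(-\xi)|\,d\xi$. For $|\xi|\le M^4$ we have $|A_1|\le2^{-M^2/2}$. For $|\xi|\ge M^4$, \eqref{e:G3} gives $|\wh\phi|\le C\|\phi\|_{1/M}\exp(-|\xi|^{3/8})$. By \eqref{e:crudeF} and $|\zeta|\le M$, the integral is at most $e^{-M}\|\phi\|_{1/M}$ for large $|\zeta|$.
\end{proof}

Let $J_\pm$ be the Fourier multiplier with symbol $(1+(\mp ia\xi)^\alpha/\zeta)^{-2}$, that is, convolution with $\zeta^2V_\zeta(\mp\,\cdot)$. Then $\|J_\pm\phi\|_2\asymp N_\zeta(\phi)$. The symbols of $J_+$ and $J_+^{-1}$ are holomorphic and of polynomial growth in the upper half-plane. So both operators preserve the property of vanishing on $(0,\infty)$.

\begin{lemma}\label{l:norm}
The following hold uniformly for $\zeta\in\Sigma$.

{\rm(i)} For $b\in C_c^\infty(\R)$ and $|b|_*=\int\<\xi\>^7|\wh b(\xi)|\,d\xi$,
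\[
\|J_+(b\phi)-bJ_+\phi\|_2\le C|\zeta|^{-1/\alpha}|b|_*\|J_+\phi\|_2 .
\]
In particular, $N_\zeta(b\phi)\le C|b|_*N_\zeta(\phi)$.

{\rm(ii)} Suppose that $\phi$ is supported in a fixed compact interval, and that $\theta$ tends to a translation in $C^\infty$ on a neighborhood of that interval. Then
$\|J_+\theta_*\phi\|_2\le(1+o(1))\|J_+\phi\|_2$.
\end{lemma}

\begin{proof}
By \eqref{e:ell} and the mean value theorem, the symbol satisfies
\[
\left|\frac{J_+(\xi)}{J_+(\xi')}-1\right|\le\frac{C\<\xi-\xi'\>^6}{|\zeta|^{1/\alpha}+|\xi'|}.
\]
Young's inequality gives (i). It also shows that $(J_+bJ_+^{-1}-b)\partial$ has norm at most $C|b|_*$ on $L^2$. For (ii) we may take $\phi$ smooth. Join the translation to $\theta$ by a linear path $\theta^s$, $0\le s\le1$. Then $\phi_s=\theta^s_*\phi$ solves $\partial_s\phi_s=-\partial(b_s\phi_s)$ for a real $b_s$ with $|b_s|_*=o(1)$. The bounds just proved and an integration by parts give $\partial_s\|J_+\phi_s\|_2^2\le o(1)\|J_+\phi_s\|_2^2$.
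\end{proof}

\section{Eigenvalues for bounded domains}

Let $D\subset\R^2$ be bounded, open and nonempty. Let $X^D$ be $X$ killed on leaving $D$, and let $P^D_t$ be its semigroup on $L^2(D)$, with generator $\L_D$. Its kernel satisfies $p_D(t,w,w')\le p_t(w'-w)$, and its adjoint is the killed semigroup of $-X$. The associated form is the closure of $(2\pi)^{-2}\int\psi|\wh u|^2$ on $C_c^\infty(D)$, see \cite[Section 3.5]{Oshima}. By \eqref{e:sector} this form is sectorial, so $P^D_t$ is holomorphic. Also
\begin{equation}\label{e:HS}
\|P_t^D\|_{HS}^2\le|D|\int p_t^2\le Ct^{-H}.
\end{equation}
Thus $P^D_t$ is of trace class and $\L_D$ has compact resolvent. List the eigenvalues $\lambda_n$ of $-\L_D$ by increasing real part, with algebraic multiplicity. The next lemma shows that there is no shortage of them. For elliptic operators on closed manifolds, bounds of this kind are due to Agranovich and Markus \cite{AM}.

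\begin{lemma}\label{l:weyl}
There are infinitely many eigenvalues, and $|\lambda_n|\asymp\re\lambda_n\asymp n^{1/H}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We have ${\rm Tr}\,P^D_{2t}=\iint p_D(t,w,w')p_D(t,w',w)\,dw\,dw'$. By Lemma \ref{l:support}, $\int p_1(w)p_1(-w)\,dw>0$. So ${\rm Tr}\,P_2^S>0$ for a large square $S$, by monotone convergence. For small $t$, the set $D$ contains at least $ct^{-H}$ disjoint translates of $T_tS$. Scaling and domain monotonicity give ${\rm Tr}\,P^D_{2t}\ge ct^{-H}$. Lidskii's trace theorem and Weyl's inequality \cite{Simon}, with \eqref{e:HS}, now show that
\[
ct^{-H}\le\sum_ne^{-t\re\lambda_n}\le Ct^{-H}\qquad\hbox{for small }t .
\]
Let $n(\lambda)$ count the eigenvalues with real part at most $\lambda$. Taking $t=1/\lambda$ gives $n(\lambda)\le C\lambda^H$. Also $ct^{-H}\le n(\lambda)+Ce^{-t\lambda/2}t^{-H}$. Taking $t$ to be a large multiple of $1/\lambda$ gives $n(\lambda)\ge c\lambda^H$ for large $\lambda$.
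\end{proof}

Let $E_t$ be the inverse of a standard $\beta$-stable subordinator independent of $X$, with $E_t=t$ if $\beta=1$. For $f\in\Dom(\L_D)$, the function $u(t)=\E[P^D_{E_t}f]$ solves
\begin{equation}\label{e:frac}
\partial_t^\beta u=\L_Du,\qquad u(0)=f
\end{equation}
in $L^2(D)$, where $\partial_t^\beta$ is the Caputo derivative \cite[Theorem 3.1]{BM}. Let $\Pi_\lambda$ be the Riesz projection of $-\L_D$ onto the generalized eigenspace of $\lambda$. Separation of variables leads to the series
\begin{equation}\label{e:series}
\sum_\lambda E_\beta(t^\beta\L_D)\,\Pi_\lambda f,
\end{equation}
in which each term is a function of a finite matrix. For a self-adjoint generator, this is the series in \eqref{e:CMN}.

We will identify solutions by the following standard argument. Here $C_\infty(D)$ denotes the continuous functions on $\R^2$ that are zero outside $D$.

\begin{lemma}\label{l:unique}
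Let $u\in C^1([0,\infty);C_\infty(D))$. Suppose that $\partial_tu(t)=\L u(t)$ as distributions on $D$, for every $t$. Then $u(t)=P^D_tu(0)$.
\end{lemma}

\begin{proof}
Let $D'$ be open with compact closure in $D$, and let $\tau$ be its exit time. A sufficiently fine mollification of $u$ in space solves the equation pointwise in $D'$. Dynkin's formula and a passage to the limit give
\[
u(t,w)=\E_w[u(0,X_t);t<\tau]+\E_w[u(t-\tau,X_\tau);\tau\le t].
\]
As $D'$ increases to $D$, the last term tends to zero by uniform continuity. The first tends to $P_t^Du(0)(w)$, because $X$ is quasi-left continuous.
\end{proof}

\section{Space-time fractional diffusion in a triangle}

For $\ell\ge10a$, let
\[
D=\{(x,y):\ 0<x<1,\ \ \ell x<y<\ell+1-x\},
\]
the triangle with vertices $(0,0)$, $(1,\ell)$ and $(0,\ell+1)$.

\begin{theorem}\label{t:main}
Let $1<\alpha<2$ and $0<\kappa_-<\kappa_+$, with $\kappa_-+\kappa_+=1$. For every sufficiently large integer $a$ and every $\ell\ge10a$, there is a real function $f\in C_\infty(D)$, not identically zero, that belongs to $\Dom(\L_D^k)$ for all $k$ and has the following properties.

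{\rm(i)} For all $t\ge0$ and $w\in D$,
\[
\big|\E_w[f(X^D_t)]\big|\le C\exp\big(-c\,t^{q/(q-1)}\big).
\]

{\rm(ii)} For every $0<\beta\le1$, the function $u(t,w)=\E_w[f(X^D_{E_t})]$ is a nonzero solution of \eqref{e:frac}, but $\Pi_\lambda u(t)=0$ for all eigenvalues $\lambda$ and all $t\ge0$. Every term of \eqref{e:series} is zero.

Moreover, the closed span of the generalized eigenfunctions of $\L_D^*$ has infinite codimension in $L^2(D)$. The same is true of $\L_{-D}$ in $L^2(-D)$.
\end{theorem}

For every complex $z$, we will construct a solution $U_z$ of $(\L+z)U_z=0$ in $D$ that satisfies the Dirichlet condition except possibly at the origin. It is obtained by applying $Q_z$ to measures on the two slanted sides. We then show that $U_z$ is very small at points near the origin, if $z$ is large enough and close to the positive axis.

Write the points of a slanted side as $(\omega,Y(\omega))$. On the lower side, $Y(\omega)=\ell\omega$ and $0<\omega\le1$. On the upper side, $Y(\omega)=\ell+1-\omega$, and we use only $0<\omega\le2/3$. In both cases $|Y'|\ge10a\omega^{a-1}$. We parametrize the side by $v=Y(\omega)+\omega^a$, and put
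\[
r(v)=\omega^a,\qquad\theta_\eta(v)=v-(1-\eta)r(v).
\]
Given a Gevrey function $g$ with compact support in the range of $v$, let $\varsigma_g$ be the measure $g(v)\,dv$ on the side. Let $S_zg$ be the restriction of $Q_z\varsigma_g$ to $\{x\ge0\}$.

\begin{lemma}\label{l:pot}
The function $S_zg$ is continuous on $\{x\ge0\}$, supported in $\overline D$, and entire in $z$. It satisfies $(\L+z)S_zg=\varsigma_g$ as distributions on $\{x>0\}$, and
\begin{equation}\label{e:potbound}
|S_zg(x,y)|\le Ce^{C|z|}\sum_{l\ge0}\frac1{l!^{a-1}}\sup\big\{|g^{(l)}(v)|:\ v-2r(v)\le y\le v\big\}.
\end{equation}
Its values on $\{x=0\}$ are $K_z(\omega^{\alpha-1}g)$, where
\begin{equation}\label{e:K}
\begin{split}
K_zh(y)&=\sum_{j,k}\partial_y^k\int(\theta_\eta)_*\big[(z\omega^\alpha)^jr^kh\big](y)\,m_{jk}(d\eta)\\
&=\sum_{j,k}\int(-\partial_\eta)^k(\theta_\eta)_*\big[(z\omega^\alpha)^jh\big](y)\,m_{jk}(d\eta).
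\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:Qjk},
\[
Q_{jk}\varsigma_g(x,y)=\int\frac{(\omega-x)_+^{\gamma_{jk}-1}\,g(v(\omega))\,|v'(\omega)|}{|Y'+a\eta(\omega-x)^{a-1}|}\,m_{jk}(d\eta),
\]
where $\omega\ge x$ solves $y=Y(\omega)+\eta(\omega-x)^a$, and the integrand is zero if there is no such $\omega$ on the side. The solution is analytic in $y$, with uniform bounds. Since $\gamma_{jk}-1>k$, the $k$th derivative of the integrand in $y$ is continuous. It is bounded by $C^{j+k+1}k!\sum_{l\le k}|g^{(l)}(v)|/l!$. By \eqref{e:mjk}, the series \eqref{e:Q} converges uniformly and \eqref{e:potbound} holds.

The conditions $0\le x\le\omega$ and $|y-Y(\omega)|\le(\omega-x)^a$ imply $(x,y)\in\overline D$. For $\varphi\in C_c^\infty(\{x>0\})$, the adjoints of $\mathcal D^\alpha$ and $B$ map $\varphi$ to bounded functions supported in $\{x>0\}$. So we may apply $\L+z$ term by term, and the first series in \eqref{e:Q} telescopes. Setting $x=0$ gives the first line of \eqref{e:K}. The second follows from $\partial_\eta(\theta_\eta)_*h=-\partial_y(\theta_\eta)_*(rh)$.
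\end{proof}

Fix a Gevrey function $g_0\ge0$, not identically zero, supported in the part $1/2\le\omega\le2/3$ of the upper side. Put $F_0=S_zg_0(0,\cdot)$. Then $F_0$ is supported in $(\ell,\ell+1)$. By \eqref{e:K}, \eqref{e:G1} and \eqref{e:G2}, we have $\|F_0\|_\rho\le Ce^{C|z|}$ for small $\rho$. We next cancel $F_0$ by a measure on the lower side. From here on, $\omega$, $r$, $\theta_\eta$ and $K_z$ refer to that side, so that $r(v)\asymp v^a$. Put $n_0=3000$. What matters is that $n_0$ does not depend on $a$.

\begin{lemma}\label{l:exist}
There is a function $h=h_z$ on $(0,\infty)$, zero for $v\ge\ell+1$, entire in $z$ and real for real $z$, such that $K_zh=-F_0$ on $(0,\infty)$. On each interval $[v,\infty)$ with $0<v\le\ell+1$,
\begin{equation}\label{e:crude}
\|h\|_{c\,r(v)^{n_0}}\le\exp\big(C(1+|z|)\,r(v)^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $v_0=\ell+1$, $r_n=r(v_n)$ and $v_{n+1}=v_n-r_n/100$. Then $v_n\downarrow0$ and $n\le C/r_n$. Put $I_n=[v_n-r_n/50,v_n]$ and $\delta_n=r'(v_n)$. Since $r'=a\omega^{a-1}/(\ell+a\omega^{a-1})$, we have
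\[
\delta_n\le1/10,\qquad\delta_n\asymp r_n/v_n,\qquad\delta_n/2\le r'\le\delta_n\ \hbox{ on }I_n .
\]
Hence $1+\delta_n/200\le r_n/r_{n+1}\le2$. Let $\rho_n=\eps r_n^{n_0}$, where $\eps>0$ is small. Choose $\rho_n>\rho_n'>\rho_n''>\rho_{n+1}$ in geometric progression. The ratio is at least $1+5\delta_n$. By \eqref{e:G1}, taking $k$ derivatives while passing from one of these radii to the next costs a factor at most $k!^2(Cr_n^{-n_0-2})^k$.

Suppose that $F_n$ vanishes on $[v_n,\infty)$ and $\|F_n\|_{\rho_n}<\infty$. We solve $K_zh=-F_n$ on $I_n$, among functions that vanish on $[v_n,\infty)$. Write $\mathcal I^\gamma h(y)=\Gamma(\gamma)^{-1}\int_0^\infty\tau^{\gamma-1}h(y+r_n\tau)\,d\tau$, with $\mathcal I^0h=h$. By Lemma \ref{l:edge}, on $I_n$,
\[
K_zh=\mathcal I^{2\alpha}\sum_{j,k}\phi_{jk}\Gamma(2\alpha+\alpha j+k)\,\mathcal I^{\alpha j+k}\Big[(z\omega^\alpha)^j(r_n/r)^{2\alpha+\alpha j+k}h\Big].
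\]
Also $F_n=\mathcal I^{2\alpha}\mathcal I^{4-2\alpha}(r_n^4F_n^{(4)})$. So it suffices that $h^\circ=\phi_{00}\Gamma(2\alpha)(r_n/r)^{2\alpha}h$ solve
\[
h^\circ(y)+\int_0^{1/50}(b_\tau h^\circ)(y+r_n\tau)\,d\tau=-\mathcal I^{4-2\alpha}(r_n^4F_n^{(4)})(y),
\]
where
\[
b_\tau=\sum_{(j,k)\ne(0,0)}\frac{\phi_{jk}\Gamma(2\alpha+\alpha j+k)}{\phi_{00}\Gamma(2\alpha)\Gamma(\alpha j+k)}\,\tau^{\alpha j+k-1}(z\omega^\alpha)^j(r_n/r)^{\alpha j+k}.
\]
For small $\eps$ we have $\|\log(r_n/r)\|_{\rho_n}\le\log2$ and $\|\omega^\alpha\|_{\rho_n}\le C$ on $I_n$. Hence $\|b_\tau\|_{\rho_n}\le C(1+|z|)e^{C|z|\tau}$. The Neumann series of this Volterra equation therefore converges in the norm $\|\cdot\|_{\rho_n'}$, and its sum has operator norm at most $Ce^{C|z|}$.

Multiply the solution $h$ by a cutoff at scale $r_n$ that equals $1$ on $[v_{n+1},\infty)$ and $0$ to the left of $I_n$. This gives a function $h_n$ supported in $I_n$, with
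\[
\|h_n\|_{\rho_n'}\le\exp(C|z|+C/r_n)\|F_n\|_{\rho_n}.
\]
Since $K_zh(y)$ depends only on the values of $h$ on $[y,\infty)$, the function $F_{n+1}=F_n+K_zh_n$ vanishes on $[v_{n+1},\infty)$.

For $|\eta|\le1$, the derivative of $\theta_\eta^{-1}$ on $\theta_\eta(I_n)$ is at most $1+3\delta_n$. By Cauchy's estimates, its $k$th derivative is $O(r_nk!(C/v_n)^k)$ for $k\ge2$. If $\eps$ is small, \eqref{e:G2} gives $\|h_n\circ\theta_\eta^{-1}\|_{\rho_n''}\le\|h_n\|_{\rho_n'}$. By \eqref{e:K} and \eqref{e:mjk},
\[
\|K_zh_n\|_{\rho_{n+1}}\le Ce^{C|z|}\sum_k\frac{(Cr_n^{-n_0-2})^k}{k!^{a-2}}\|h_n\|_{\rho_n'}\le\exp(C|z|+C/r_n)\|h_n\|_{\rho_n'},
\]
provided $a\ge n_0+4$. Induction and $n\le C/r_n$ show that the locally finite sum $h=\sum_nh_n$ satisfies \eqref{e:crude}. Each step is entire in $z$, and real for real $z$.
\end{proof}

Define $U_z=S_zg_0+\sum_nS_z(\omega^{1-\alpha}h_n)$ in $D$, and $U_z=0$ elsewhere. Away from the origin the sum is locally finite. By Lemmas \ref{l:pot} and \ref{l:exist}, $U_z$ is continuous on $\R^2\setminus\{0\}$ and entire in $z$. Outside any neighborhood of the origin it is $O(e^{C|z|})$. On $\{x>0\}$,
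\begin{equation}\label{e:Ueq}
(\L+z)U_z=\varsigma_{g_0}+\hbox{a measure on the lower side}.
\end{equation}
The next lemma is the main estimate. It is where the bias $\kappa_+>\kappa_-$ is used.

\begin{lemma}\label{l:decay}
If $(x,y)\in D$, $|\arg z|\le\vartheta$ and $|z|\ge Cy^{-a/(2q)}$, then
\[
|U_z(x,y)|\le C\exp\big(C|z|-c\,y^{1-a}\big).
\]
\end{lemma}

\begin{proof}
We need only consider small $y$. Fix $z$ with $|\arg z|\le\vartheta$. Call $v_*$ \emph{admissible} if $r_*=r(v_*)$ satisfies $r_*|z|^{2q}\ge1$. Below, $o(1)$ refers to $v_*\to0$, uniformly in those $z$ for which $v_*$ is admissible.

\emph{Step 1: Rescaling.} Replace $v$ and $y$ by $v_*+r_*v$ and $v_*+r_*y$, keeping the names $v,y,h$. Put $\varrho=r/r_*$ and $\zeta_*=zr_*^{\alpha/a}$. In the new variables
\[
\theta_\eta(v)=v-(1-\eta)\varrho(v),\qquad z\omega^\alpha=\zeta_*\varrho^{\alpha/a}.
\]
On each fixed bounded interval, $\varrho\to1$ in $C^\infty$, and $K_zh=0$ for small $v_*$. For large $a$ we have $|\zeta_*|\ge|z|^{1/2}$, which tends to infinity. Put $Z=|z|^{2q(n_0+3)}\ge r_*^{-n_0-3}$. For large $a$ and small $v_*$, \eqref{e:crude} gives, on each fixed bounded interval,
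\begin{equation}\label{e:Z}
\|h\|_{1/Z}\le e^Z,\qquad|\zeta_*/2|^{a/60}\ge Z^2,\qquad Z^{5/(a-1)}\le|z| .
\end{equation}

From now on $N$ and $J_\pm$ are taken at $\zeta=\zeta_*$. We measure the size of $h$ near $v_*$ by
\[
e(v_*)=\inf\{N(\phi):\ \phi=h\hbox{ on }(0,2)\}.
\]
Let $L\ge12$ be an integer, to be fixed in Step 3, and put $\bar e=\max_{0\le k\le L}e(v_*+kr_*)$. Choose nearly optimal extensions of $h$ from the intervals $(k,k+2)$. Glue them by cutoffs $\chi_k$ that sum to $1$ on $[0,L]$, with $\chi_0$ supported in $(-1,2)$ and $\chi_k$ supported in $(k,k+2)$ for $k\ge1$. By Lemma \ref{l:norm}(i), this gives a distribution $\wt h$ supported in $(-1,L+2)$ with
\begin{equation}\label{e:glue}
\wt h=h\ \hbox{ on }(0,L),\qquad N(\wt h)\le CL\,\bar e .
\end{equation}
Here $C$ does not depend on $L$, once $v_*$ is small. Put $G=J_+\wt h$.

\emph{Step 2: A difference equation.} We claim that
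\begin{equation}\label{e:diff}
\big\|\kappa_+G+\kappa_-J_-(\theta_{-1})_*\wt h\big\|_{L^2(0,L-5)}\le o(1)\|G\|_2+e^{-1/r_*}.
\end{equation}
Let $0<y<L-5$, and let $\chi$ be a cutoff supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. By \eqref{e:K} and Cauchy's formula,
\[
0=K_zh(y)=\frac1{2\pi i}\oint\<m_\zeta,\phi_\zeta\>\,d\zeta,\qquad
\phi_\zeta(\eta)=\chi(\eta)\,(\theta_\eta)_*\Big[\frac h{\zeta-\zeta_*\varrho^{\alpha/a}}\Big](y).
\]
The integral is over the circle $|\zeta-\zeta_*|=|\zeta_*|\sin\vartheta$, which lies in $\Sigma$. Now insert \eqref{e:R}.

Consider first the term $R_\zeta$. The function $\phi_\zeta$ is obtained from a smooth multiple of $h$ by the change of variable $\eta=1-(v-y)/\varrho(v)$, which tends to a reflection. The range $-3<\eta<1$ corresponds to a subset of $y<v<y+5$. So replacing $h$ by $\wt h$ gives a distribution $\wt\phi_\zeta$ that agrees with $\phi_\zeta$ on $(-\infty,1)$. Lemma \ref{l:norm} gives $N_\zeta(\wt\phi_\zeta)\le C|\zeta_*|^{-1}\|G\|_2$. By \eqref{e:Z} and \eqref{e:G2}, the number $M$ of Lemma \ref{l:rem} is at least $Z^2$, and $\|\phi_\zeta\|_{1/M}\le C|\zeta_*|^{-1}e^Z$. That lemma shows that $R_\zeta$ contributes at most
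$o(1)|\zeta_*|^{-2}\|G\|_2+Ce^{Z-Z^2}$ to $K_zh(y)$.

The other two terms contribute $-\nu(1)\kappa_\pm$ times
\[
\int\frac1{\varrho(v)}\,V^0_{\zeta_*\varrho(v)^{\alpha/a}}\Big(\pm\frac{\theta_{\pm1}(v)-y}{\varrho(v)}\Big)h(v)\,dv .
\]
Only $y\le v\le y+3$ enters, so we may replace $h$ by $\wt h$. By \eqref{e:tail}, we may then replace $V^0$ by $V$, with an error $o(1)|\zeta_*|^{-2}\|G\|_2$. For a constant $\varrho$, the resulting convolution kernel has symbol
\[
\big(\zeta_*\varrho^{\alpha/a}+\varrho^\alpha(\mp ia\xi)^\alpha\big)^{-2}.
\]
This is holomorphic for $\varrho$ in a fixed disc about $1$, where it is bounded by $C|\zeta_*^{-2}J_\pm(\xi)|$. Expand it in powers of $\varrho-1$. By Lemma \ref{l:norm}, multiplication by $\varrho-1$ has norm $o(1)$ on distributions supported in $(-1,L+2)$, and $(\theta_{\pm1})_*$ is bounded. So the integral equals $\zeta_*^{-2}J_\pm(\theta_{\pm1})_*\wt h$, up to an error $o(1)|\zeta_*|^{-2}\|G\|_2$ in $L^2(0,L-5)$. Since $\theta_1$ is the identity, \eqref{e:diff} follows.

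\emph{Step 3: Decay of $e$.} Let $s$ be an integer with $3\le s\le L-5$. Let $\chi$ be a cutoff supported in $(0,s+4)$ and equal to $1$ on $[1,s+3]$. The map $\theta_{-1}$ tends to $v\mapsto v-2$. So $(\theta_{-1})_*((1-\chi)\wt h)$ is supported at distance at least $1/2$ from $(0,s)$. By \eqref{e:tail}, its image under $J_-$ is $o(1)\|G\|_2$ there. By \eqref{e:mu} and Lemma \ref{l:norm},
\[
\frac{\kappa_-}{\kappa_+}\|J_-(\theta_{-1})_*(\chi\wt h)\|_2\le\mu\|J_+(\theta_{-1})_*(\chi\wt h)\|_2\le\mu\|\chi G\|_2+o(1)\|G\|_2 .
\]
Hence \eqref{e:diff} gives
\[
\|G\|_{L^2(0,s)}\le\mu\|G\|_{L^2(0,s+4)}+o(1)\|G\|_2+Ce^{-1/r_*}.
\]
Iterating from $s=3$, we obtain
\begin{equation}\label{e:iter}
\|G\|_{L^2(0,3)}\le\big(C\mu^{L/4}+o(1)\big)\|G\|_2+Ce^{-1/r_*}.
\end{equation}

Now let $\chi$ be supported in $(-2,3)$ and equal to $1$ on $[-1,2]$. The distribution $J_+^{-1}({\bf 1}_{(0,\infty)}J_+(\chi\wt h))$ agrees with $h$ on $(0,2)$. By Lemma \ref{l:norm}(i),
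\[
e(v_*)\le C\|G\|_{L^2(0,3)}+o(1)\|G\|_2 .
\]
Combine this with \eqref{e:iter} and \eqref{e:glue}, and fix $L$ so that $L\mu^{L/4}$ is small. We find $v^\circ>0$ such that, for all admissible $v_*\le v^\circ$,
\begin{equation}\label{e:rec}
e(v_*)\le\tfrac12\max_{0\le k\le L}e(v_*+kr_*)+Ce^{-1/r_*},\qquad v_*+Lr_*\le2v^\circ .
\end{equation}

Since $r_*\asymp v_*^a$, we have $v_*^{1-a}-(v_*+Lr_*)^{1-a}\le C$. Let $\mathcal S$ be the supremum of $e(v_*)\exp(cv_*^{1-a})$ over the admissible $v_*\le2v^\circ$. It is finite, because admissible points are bounded away from zero. Points to the right of an admissible point are admissible, and $e\le Ce^{C|z|}$ on $[v^\circ,2v^\circ]$ by \eqref{e:crude}. For small $c$, \eqref{e:rec} therefore gives $\mathcal S\le\frac34\mathcal S+Ce^{C|z|}$. That is,
\begin{equation}\label{e:edecay}
e(v_*)\le C\exp\big(C|z|-c\,v_*^{1-a}\big).
\end{equation}

\emph{Step 4: The pointwise bound.} Given a small $y$ in the original coordinates, define $v_*$ by $y=v_*+2r(v_*)$. The hypothesis on $|z|$ makes $v_*$ admissible. In the rescaled variable, the supremum in \eqref{e:potbound} involves only $2\le v\le5$. Let $\chi$ be supported in $(0,7)$ and equal to $1$ on $[1,6]$, and put $g=\chi\omega^{1-\alpha}h$. By \eqref{e:potbound} and Fourier inversion,
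\[
|U_z(x,y)|\le Ce^{C|z|}\int|\wh g(\xi)|\exp\Big(a(|\xi|/r_*)^{1/(a-1)}\Big)\,d\xi .
\]
By \eqref{e:Z}, the integral over $|\xi|\le Z^4$ is at most $Ce^{C|z|}N(g)$. By \eqref{e:glue} and \eqref{e:edecay}, this is at most $C\exp(C|z|-cy^{1-a})$. For $|\xi|\ge Z^4$, \eqref{e:G3} and \eqref{e:Z} give $|\wh g(\xi)|\le C\exp(2Z-|\xi|^{3/8})$. That part of the integral is at most $Ce^{-Z}\le Ce^{-1/r_*}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Gamma$ be the contour that comes in along $\arg z=-\vartheta$ and goes out along $\arg z=\vartheta$. On $\Gamma$ we have $z^q=-|z|^q$. For $t\ge0$ define
\[
W(t,x,y)=\frac1{2\pi i}\int_\Gamma e^{z^q-tz}\,U_z(x,y)\,dz,\qquad f=W(0,\cdot).
\]
The integral and its $t$-derivatives converge uniformly outside any neighborhood of the origin. The function $W$ is real and vanishes off $D$.

Let $(x,y)\in D$ and $\varkappa\ge Cy^{-a/(2q)}$. Since $U_z$ is entire, we may replace the part of $\Gamma$ in $|z|<\varkappa$ by the arc $|z|=\varkappa$, $|\arg z|\le\vartheta$. Lemma \ref{l:decay} applies on the new contour, and gives
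\[
|\partial_t^kW(t,x,y)|\le C_k\exp\big(C\varkappa^q-t\varkappa\cos\vartheta-c\,y^{1-a}\big).
\]
Take $\varkappa=Cy^{-a/(2q)}+\eps t^{1/(q-1)}$ with $\eps$ small. Since $a/2<a-1$, we obtain
\begin{equation}\label{e:final}
|\partial_t^kW(t,x,y)|\le C_k\exp\big(-c\,t^{q/(q-1)}-c\,y^{1-a}\big).
\end{equation}
So $W$ and its $t$-derivatives are continuous at the origin too, and $W\in C^\infty([0,\infty);C_\infty(D))$.

For $\varphi\in C_c^\infty(\{x>0\})$, the function $\L^*\varphi$ vanishes near the origin. So we may integrate \eqref{e:Ueq} over $\Gamma$. This shows that $\partial_tW=\L W$ in $D$. By Lemma \ref{l:unique}, $W(t)=P^D_tf$. Hence $f\in\Dom(\L_D^k)$ for every $k$, and (i) follows from \eqref{e:final}. Near the support of $\varsigma_{g_0}$, the same integration gives
\[
(\L-\partial_t)W\big|_{t=0}=\Big(\frac1{2\pi i}\int_\Gamma e^{z^q}dz\Big)\varsigma_{g_0}=\frac{\sin\vartheta}{\pi}\Big(\int_0^\infty e^{-s^q}ds\Big)\varsigma_{g_0}\ne0 .
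\]
Thus $W$ is not identically zero, and so $f\ne0$.

Let $\mathcal N$ be the space of all $\varphi\in L^2(D)$ for which $\|P_t^D\varphi\|_2$ decays faster than every exponential. For such $\varphi$, the function
\[
(-\L_D-z)^{-1}\varphi=\int_0^\infty e^{zt}P^D_t\varphi\,dt
\]
is entire in $z$. So $\Pi_\lambda\varphi=0$ for all $\lambda$. Since $f\in\mathcal N$ and $\Pi_\lambda$ commutes with the semigroup, $\Pi_\lambda\E[P^D_{E_t}f]=0$. As $t\to0$, $\E[P^D_{E_t}f]\to f\ne0$. This proves (ii).

The space $\mathcal N$ is nonzero and invariant under $P_t^D$. If it were finite dimensional, it would contain an eigenfunction of $\L_D$, which decays at an exact exponential rate. So $\dim\mathcal N=\infty$. It is orthogonal to the range of every $\Pi_\lambda^*$, that is, to all generalized eigenfunctions of $\L_D^*$. Finally, the reflection $w\mapsto-w$ carries $\L_D^*$ to $\L_{-D}$.
\end{proof}

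\begin{remark}
The defect is visible for physical initial data. Nonnegative functions in $C_c^\infty(-D)$ span a dense subspace of $L^2(-D)$. So some smooth, compactly supported particle concentration on $-D$ is not a limit of linear combinations of generalized eigenfunctions, whatever coefficients are used.
\end{remark}

\begin{remark}
The same failure occurs in every dimension $d\ge3$. Append to $X$ an independent symmetric stable process in $\R^{d-2}$, and take the product of $D$ with a cube. The new process is operator stable, the domain is a convex polytope, and the killed semigroup is a tensor product. Multiplying $f$ by an eigenfunction of the cube gives a solution with the decay in Theorem \ref{t:main}(i).
\end{remark}

\begin{remark}
The proof uses two very different scaling indices, and we have not tried to make $a$ small. It does not cover strictly stable processes with the same index in all directions. For those processes, with $d\ge2$ and no monotone projection, we do not know whether the generalized eigenfunctions are complete on every bounded domain.
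\end{remark}

\end{document}
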